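\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dm}{d^{\times}}

\begin{document}

\title[Sup-norm bounds without amplification]{Sup-norm bounds for Eisenstein series without amplification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
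We give a short proof of the sup-norm bounds of Huang and Xu for Eisenstein series of square-free level. The Eisenstein series is written as an integral of the theta series of one explicit Gaussian, and this integral is estimated by Poisson summation and the Cauchy--Schwarz inequality. The proof also lowers the spectral exponent from $3/8$ to $1/3$, uniformly on the upper half plane.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The sup-norm problem asks how large a Laplace eigenfunction can be in terms of its eigenvalue. For an $L^2$-normalized Hecke--Maass cusp form $u_j$ on the modular surface, with spectral parameter $t_j$, Iwaniec and Sarnak \cite{IS} used amplification to prove $\|u_j\|_\infty\ll t_j^{5/12+\ve}$. For newforms of square-free level $q$, the lattice point counting of Harcos--Templier \cite{HT} and Templier \cite{Te} leads to the hybrid bound $t_j^{5/12+\ve}q^{-1/6+\ve}$.

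For the Eisenstein series $E(z,s)$ of $SL_2(\bbZ)$, Young \cite{Yo} found a more efficient amplifier and obtained $E(z,1/2+iT)\ll T^{3/8+\ve}$ on compact sets. A bound on the whole upper half plane $\bbH$ has to allow for the constant term. We therefore write $z=x+iy$ and
\[
 F(z,s)=E(z,s)-y^s-\vp(s)y^{1-s},
\]
where $\vp(s)=\xi(2-2s)/\xi(2s)$ and $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. Combining an amplifier supported on primes with the counting results just mentioned, Huang and Xu \cite[Theorem 1.1]{HX} proved that
\begin{equation}\label{eq:HX}
 F(z,1/2+iT)\ll y^{-1/2}+T^{3/8+\ve}\qquad(z\in\bbH,\ T\geq1).
\end{equation}
Assing \cite{As} extended their method to number fields.

A second approach goes back to Titchmarsh's work \cite{Ti} on Epstein zeta functions. It uses an approximate functional equation and van der Corput's method in two variables. In this way Blomer \cite{Bl} reached the exponent $1/3$ on compact sets, and Nordentoft \cite{No} proved $E(z,1/2+iT)\ll y^{1/2}T^{1/3+\ve}$ for $y\gg1$. Even together with the Fourier expansion, these results do not give \eqref{eq:HX} for $y$ between $T^{1/12}$ and $T^{1/4}$.

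We give a direct proof of \eqref{eq:HX}, in the following stronger form.

\begin{theorem}\label{thm:1}
For all $T\geq1$ and $z\in\bbH$,
\[
 E(z,1/2+iT)=y^{1/2+iT}+\vp(1/2+iT)y^{1/2-iT}+O\bigl(y^{-1/2}+T^{1/3+\ve}\bigr).
\]
\end{theorem}

\begin{remark}
On compact sets this is Blomer's bound. We have not found the uniform statement in the literature. A reader who only wants \eqref{eq:HX} can omit one step of the proof; see Remark \ref{rem:38}.
\end{remark}

Next let $E_\fa(z,s)$ be the Eisenstein series attached to a cusp $\fa$ of $\Gamma_0(q)$, and let $\delta_\fa y^s+\vp_\fa(s)y^{1-s}$ be its constant term at $\infty$. The following result contains \cite[Theorem 1.2]{HX}.

\begin{theorem}\label{thm:q}
Let $q$ be square-free. For all $T\geq1$ and $z\in\bbH$,
\[
 E_\fa(z,1/2+iT)=\delta_\fa y^{1/2+iT}+\vp_\fa(1/2+iT)y^{1/2-iT}
 +O\bigl(q^{-1/2+\ve}(y^{-1/2}+T^{1/3+\ve})\bigr).
\]
If $\fa\sim\infty$ and $y\gg1/q$, the error term is $O(q^{-1/2+\ve}T^{1/3+\ve})$.
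\end{theorem}

The idea is to repeat Riemann's proof of the functional equation with a different Gaussian. Put $T=\pi N^3$. We choose a Gaussian $G$ on $\bbC$ that is concentrated within $1/N$ of the point $1$ and oscillates there like $|w|^{-2iT}$. Let $\theta(u)=\sum_vG(v/u)$, where $v$ runs over the lattice attached to $z$. Riemann's argument bounds $\zeta(1+2iT)E(z,1/2+iT)$ by $N^2$ times an integral of $|\theta(u)/u|$. Squaring out and applying Poisson summation shows that $|\theta(u)/u|$ is on average at most about $1/N$. This gives the bound $N\asymp T^{1/3}$.

Every Fourier transform in this argument is that of a Gaussian and is computed exactly. We need no pre-trace formula, Hecke operators, amplifier, Vinogradov--Korobov region or counting of matrices, and we do not average over $T$. Nor do we need stationary phase or derivative tests for exponential sums. The results that we quote are the standard facts in \S\ref{sec:ES}, which are also inputs to \cite{HX}.

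Several ingredients have a history. Integrals of theta series attached to general Schwartz functions are familiar from the work of Tate and Godement (see \cite[\S10]{Ve}), and test vectors localized in phase space are central to Nelson's work \cite{Ne}. Replacing the phase by a quadratic polynomial on short ranges is the method of Weyl, Hardy and Littlewood \cite[Chapter V]{TiB}. The scale $T^{-1/3}$ and the single differencing step are as in \cite{Ti,Bl}, which are the closest antecedents of our proof. Lemma \ref{lem:square} is an instance of a theta series inequality used by G\"otze \cite{Go}; see also \cite{BGHM}. Lemma \ref{lem:fourier} comes from \cite{Yo,HX}, and the reductions for small $y$ and for level $q$ come from \cite{HX}. We include their short proofs.

Section \ref{sec:prelim} collects the background and introduces the theta integral. Section \ref{sec:lower} bounds its normalizing factor from below, and Section \ref{sec:count} estimates the mean square of $\theta$. The two theorems are proved in Sections \ref{sec:thm1} and \ref{sec:thmq}. We write $e(t)=\exp(2\pi it)$. The number $\ve>0$ is arbitrarily small, and implied constants may depend on it.

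\section{Preliminaries}\label{sec:prelim}

\subsection{Standard facts on Eisenstein series}\label{sec:ES}

The lattice $\Lambda=y^{-1/2}(\bbZ+\bbZ z)\subset\bbC$ has covolume $1$. By the definition of $E(z,s)$,
\begin{equation}\label{eq:Z}
 Z(s):=2\zeta(2s)E(z,s)=\sum_{0\neq v\in\Lambda}|v|^{-2s}\qquad(\Re s>1).
\end{equation}
The Fourier expansion \cite[Chapter 3]{Iw} reads
\begin{equation}\label{eq:FE}
 F(z,1/2+iT)=\frac{2\sqrt y}{\xi(1+2iT)}\sum_{n\neq0}\Bigl(\sum_{ad=|n|}(a/d)^{iT}\Bigr)K_{iT}(2\pi|n|y)e(nx).
\end{equation}
For $T\geq1$ we have $|\vp(1/2+iT)|=1$ and $|\Gamma(1/2+iT)|\asymp e^{-\pi T/2}$, and by \cite[\S3.11]{TiB},
\begin{equation}\label{eq:zeta}
 \zeta(1+2iT)^{-1}\ll\log 2T.
\end{equation}
High in the cusp we use Balogh's estimate (\cite{Ba}; see also \cite[\S3]{Yo})
\begin{equation}\label{eq:K}
 e^{\pi T/2}K_{iT}(r)\ll T^{-1/4}\bigl(T^{1/3}+|r-T|\bigr)^{-1/4}\qquad(T\geq1,\ r>0),
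\end{equation}
and the trivial bound $|K_{iT}(r)|\leq K_0(r)\ll e^{-r}$ for $r\geq1$.

For square-free $q$, each cusp $\fa$ of $\Gamma_0(q)$ is equivalent to $1/m$ for some $m\mid q$, and $m=q$ corresponds to $\infty$. By \cite[(3.25)]{CI},
\begin{equation}\label{eq:old}
 E_\fa(z,s)=\frac{\mu(m)}{(qm)^{s}}\prod_{p\mid q}(1-p^{-2s})^{-1}
 \sum_{d_1\mid m}\ \sum_{d_2\mid q/m}\mu(d_1d_2)\Bigl(\frac{d_1}{d_2}\Bigr)^{s}E(d_1d_2z,s).
\end{equation}

\subsection{A bound via the Fourier expansion}

\begin{lemma}\label{lem:fourier}
For $T\geq1$ and $y\geq1/2$,
\[
 F(z,1/2+iT)\ll T^\ve\bigl((T/y)^{1/2}+T^{1/6}\bigr).
\]
\end{lemma}

\begin{proof}
Take absolute values in \eqref{eq:FE}, use \eqref{eq:zeta}, and put $r=2\pi|n|y$. If $r>2T$, then $e^{\pi T/2}K_{iT}(r)\ll e^{-r/5}$, so these terms contribute $O(T^\ve)$. Terms with $r\leq 2T$ occur only if $y\leq T$, and their divisor sums are $O(T^\ve)$. We apply \eqref{eq:K} to them, treating separately the two values of $r$ nearest to $T$. They contribute
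\[
 \ll T^\ve y^{1/2}\Bigl(T^{-1/3}+\sum_{1\leq j\leq T/y}(Tjy)^{-1/4}\Bigr)\ll T^\ve\bigl(T^{1/6}+(T/y)^{1/2}\bigr).\qedhere
\]
\end{proof}

\subsection{The Gaussian and its theta series}

Let $dw$ be Lebesgue measure on $\bbC$, and let $\dm w=|w|^{-2}dw$ be Haar measure on $\bbC^\times$. Put $\widehat f(\lambda)=\int_\bbC f(w)e(\Re(w\bar\lambda))\,dw$. The lattice dual to $\Lambda$ is $i\Lambda$. So for a Schwartz function $f$ and $u\in\bbC^\times$, Poisson summation gives
\begin{equation}\label{eq:poisson}
 \sum_{v\in\Lambda}f(v/u)=|u|^2\sum_{k\in\Lambda}\widehat f(i\bar uk).
\end{equation}
All our Fourier transforms are computed from
\begin{equation}\label{eq:gauss}
 \int_\bbR e^{-\pi At^2}e(tr)\,dt=A^{-1/2}e^{-\pi r^2/A}\qquad(\Re A>0).
\end{equation}

Write $T=\pi N^3$, suppose that $N\geq2$, and define
\begin{equation}\label{eq:G}
 G(1+w)=e^{-\pi N^2|w|^2}\,e\bigl(N^3\Re(\tfrac12\kappa w^2-w)\bigr),\qquad \kappa=\sqrt{1-N^{-2}}.
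\end{equation}
If $\kappa$ were $1$, the phase would be the quadratic Taylor polynomial of the phase of $|1+w|^{-2iT}$. Our choice of $\kappa$ makes $G$ self-dual. Indeed, $A=N^2-i\kappa N^3$ has modulus exactly $N^3$, and
\[
 G(1+t_1+it_2)=e(-N^3t_1)\exp(-\pi At_1^2-\pi\bar At_2^2).
\]
Hence \eqref{eq:gauss} gives
\begin{equation}\label{eq:Ghat}
 \widehat G(N^3w)=e(N^3)N^{-3}\,\overline{G(w)}.
\end{equation}
Finally, set
\[
 \theta(u)=\sum_{v\in\Lambda}G(v/u),\qquad \theta_0(u)=\theta(u)-G(0),\qquad M(s)=\int_{\bbC^\times}G(w)|w|^{2s}\,\dm w.
\]
The Mellin transform $M(s)$ is holomorphic for $\Re s>0$, and $|G(0)|=e^{-\pi N^2}$.

\begin{lemma}\label{lem:integral}
For $s=1/2+iT$,
\[
 |M(s)Z(s)|\leq2\int_{|u|\leq N^{3/2}}\frac{|\theta_0(u)|}{|u|}\,\dm u+O(e^{-\pi N^2}).
\]
\end{lemma}

\begin{proof}
For $\Re s>1$, the substitution $w=v/u$ in each term gives
\[
 \int_{\bbC^\times}\theta_0(u)|u|^{-2s}\,\dm u=M(s)Z(s).
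\]
By \eqref{eq:poisson} and \eqref{eq:Ghat}, we have $\theta(u)=e(N^3)N^{-3}|u|^2\,\overline{\theta(u^*)}$ with $u^*=N^3/(i\bar u)$. Taking $u^*$ as the variable in the range $|u|\geq N^{3/2}$, we obtain
\begin{align*}
 M(s)Z(s)={}&\int_{|u|\leq N^{3/2}}\Bigl(\theta_0(u)|u|^{-2s}+e(N^3)N^{3-6s}\,\overline{\theta_0(u)}\,|u|^{2s-2}\Bigr)\dm u\\
 &+\pi N^{-3s}\Bigl(\frac{e(N^3)\overline{G(0)}}{s-1}-\frac{G(0)}{s}\Bigr).
\end{align*}
The integral is entire in $s$, because $\theta_0(u)$ decays rapidly as $u\to0$. The identity therefore holds at $s=1/2+iT$, where we take absolute values.
\end{proof}

\section{A lower bound for the Mellin transform}\label{sec:lower}

\begin{lemma}\label{lem:lower}
For sufficiently large $N$, we have $|M(1/2+iT)|\geq\frac12N^{-2}$.
\end{lemma}

\begin{proof}
Replacing $w$ by $1+w/N$ gives
\[
 N^2M(1/2+iT)=\int_\bbC\frac{e^{-\pi|w|^2}}{|1+w/N|}\,
 e\Bigl(N^3\log\Bigl|1+\frac wN\Bigr|-N^2\Re w+\frac{\kappa N}2\Re(w^2)\Bigr)dw.
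\]
Let $N\to\infty$. The range $|w|>N/2$ contributes $o(1)$, since the singularity at $-N$ is integrable and the Gaussian is exponentially small there. For fixed $w$ the phase tends to $\frac13\Re(w^3)$, because $N(1-\kappa)\to0$. By dominated convergence, the integral tends to $\int_\bbC e^{-\pi|w|^2}e(\frac13\Re(w^3))\,dw$. As $\cos t\geq1-t^2/2$, the real part of this limit is at least
\[
 \int_\bbC e^{-\pi|w|^2}\Bigl(1-\frac{2\pi^2}9|w|^6\Bigr)dw=1-\frac4{3\pi}>\frac12.\qedhere
\]
\end{proof}

\section{Sums over lattice points}\label{sec:count}

In this section $y\geq1/2$, and we put $Y=y^{1/2}\log4y$. The points of $\Lambda$ lie on the rows $\Im v\in y^{1/2}\bbZ$, with spacing $y^{-1/2}$ along each row.

\begin{lemma}\label{lem:count}
For all $X>0$,
\[
 S(X):=\sum_{0\neq v\in\Lambda}|v|^{-1}e^{-|v|^2/X^2}\ll X+Y.
\]
\end{lemma}

\begin{proof}
Counting by rows, there are $O(r^2+ry^{1/2})$ points with $0<|v|\leq2r$, and none if $r<\frac14y^{-1/2}$. So a dyadic shell $r<|v|\leq2r$ contributes $O((r+y^{1/2})e^{-r^2/X^2})$. The $O(\log4y)$ non-empty shells with $r\leq y^{1/2}$ give $O(Y)$, and the others give $O(X)$.
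\end{proof}

\begin{lemma}\label{lem:square}
Let $Q(a,b)=\kappa|a-b|^2+(1-\kappa)(|a|^2+|b|^2)$. For all $u\in\bbC^\times$,
\begin{equation}\label{eq:square}
 \frac{|\theta(u)|^2}{|u|^2}\leq\frac1{2N^2}\sum_{h,k\in\Lambda}\exp\Bigl(-\frac{\pi Q(a,b)}{2N^2}\Bigr),
 \qquad\text{where } a=\frac{N^3h}u,\quad b=iu\bar k.
\end{equation}
\end{lemma}

\begin{proof}
Put $f_\eta(w)=G(w+\eta)\overline{G(w)}$. By \eqref{eq:poisson},
\[
 |\theta(u)|^2=\sum_{h\in\Lambda}\sum_{v\in\Lambda}f_{h/u}(v/u)=|u|^2\sum_{h,k\in\Lambda}\widehat{f_{h/u}}(i\bar uk).
\]
The phase of $f_\eta$ is linear, since \eqref{eq:G} gives
\[
 f_\eta(1+w-\eta/2)=\exp\bigl(-\tfrac\pi2N^2|\eta|^2-2\pi N^2|w|^2\bigr)\,e\bigl(N^3\Re(\kappa\eta w-\eta)\bigr).
\]
Thus, by \eqref{eq:gauss},
\[
 |\widehat{f_\eta}(\lambda)|=\frac1{2N^2}\exp\Bigl(-\frac\pi{2N^2}\bigl(N^4|\eta|^2+|\kappa N^3\eta+\bar\lambda|^2\bigr)\Bigr).
\]
For $\eta=h/u$ and $\lambda=i\bar uk$, the inner bracket equals $(1-\kappa^2)|a|^2+|\kappa a-b|^2=Q(a,b)$.
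\end{proof}

We now average over the annulus $\cA_H=\{u:NH/2\leq|u|\leq NH\}$, whose Haar measure is $2\pi\log2$. A term of \eqref{eq:square} with $hk\neq0$ is small unless $u$ is close to one of the two points where $a=b$. This is the source of the saving.

\begin{proposition}\label{prop:mean}
For $1\leq H\leq N^{1/2}$,
\[
 \int_{\cA_H}\frac{|\theta(u)|^2}{|u|^2}\,\dm u\ll\frac1{N^2}\Bigl(1+\frac YH\Bigr)\Bigl(1+\frac{YH}N\Bigr).
\]
\end{proposition}

\begin{proof}
We integrate the sum in \eqref{eq:square}. On $\cA_H$ we have
\begin{equation}\label{eq:ab}
 |a|\geq N^2|h|/H\geq NH|h|,\qquad |b|\geq NH|k|/2.
\end{equation}
If $hk=0$, then $Q(a,b)=|a|^2+|b|^2$. By Lemma \ref{lem:count}, these terms add up to at most
\[
 1+2\sum_{0\neq v\in\Lambda}e^{-\pi H^2|v|^2/8}\ll1+H^{-1}S(3/H)\ll1+Y/H.
\]

Now let $hk\neq0$. Choose $u_0$ with $u_0^2=N^3h/(i\bar k)$, so that $a=b$ at $u=u_0$. Write $u=u_0e^{\alpha+i\beta}$. Then $\dm u=d\alpha\,d\beta$, and
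\[
 |a-b|^2=4N^3|hk|\,|\sinh(\alpha+i\beta)|^2\geq4N^3|hk|(\alpha^2+\sin^2\beta).
\]
Together with \eqref{eq:ab}, $\kappa\geq1/2$ and $1-\kappa\geq1/(2N^2)$, this shows that on $\cA_H$
\[
 \frac{\pi Q(a,b)}{2N^2}\geq N|hk|(\alpha^2+\sin^2\beta)+\frac{|h|^2}{(3H)^2}+\frac{|k|^2}{(3N/H)^2}.
\]
For every $t>0$ we have $\int_0^{2\pi}\int_\bbR e^{-t(\alpha^2+\sin^2\beta)}\,d\alpha\,d\beta\ll1/t$. Taking $t=N|hk|$, we see that the sums over $h$ and $k$ separate. By Lemma \ref{lem:count}, the terms with $hk\neq0$ contribute
\[
 \ll\frac{S(3H)\,S(3N/H)}N\ll\Bigl(1+\frac YH\Bigr)\Bigl(1+\frac{YH}N\Bigr).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:thm1}

We first show that
\begin{equation}\label{eq:goal}
 F(z,1/2+iT)\ll T^{1/3+\ve}\qquad(y\geq1/2).
\end{equation}
Lemma \ref{lem:fourier} gives this if $T$ is bounded, or if $y\geq N=(T/\pi)^{1/3}$. So let $N$ be large and $1/2\leq y\leq N$. Lemmas \ref{lem:integral} and \ref{lem:lower} give
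\begin{equation}\label{eq:start}
 Z(1/2+iT)\ll1+N^2\int_{|u|\leq N^{3/2}}\frac{|\theta_0(u)|}{|u|}\,\dm u.
\end{equation}

For small $u$ the triangle inequality is enough. Substituting $w=v/u$ and using Lemma \ref{lem:count}, we get for any $X>0$
\begin{equation}\label{eq:small}
\begin{split}
 \int_{|u|\leq X}\frac{|\theta_0(u)|}{|u|}\,\dm u
 &\leq\int_\bbC\frac{|G(w)|}{|w|}\sum_{0<|v|\leq X|w|}\frac1{|v|}\,dw\\
 &\ll\int_\bbC e^{-\pi N^2|w-1|^2}\Bigl(X+\frac Y{|w|}\Bigr)dw\ll\frac{X+Y}{N^2}.
\end{split}
\end{equation}
Hence the range $|u|\leq N$ contributes $O(N)$ to \eqref{eq:start}. The rest is covered by the $O(\log N)$ annuli $\cA_H$ with $H=2^{-j}N^{1/2}\geq1$, $j\geq0$. On these we may replace $\theta_0$ by $\theta$, since $|G(0)|=e^{-\pi N^2}$.

Before applying Cauchy--Schwarz, we discard the points far from the rows of $\Lambda$. Let $\cB_H$ be the set of $u\in\cA_H$ within distance $H\log N$ of a row. For $u\in\cA_H\setminus\cB_H$, summing row by row gives
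\[
 |\theta(u)|\leq\sum_{v\in\Lambda}e^{-\pi|v-u|^2/H^2}
 \leq e^{-\log^2N}\sum_{v\in\Lambda}e^{-|v-u|^2/H^2}\ll e^{-\log^2N}H^2y^{1/2}\ll1.
\]
The set $\cB_H$ is a union of $O(NHy^{-1/2})$ horizontal strips of $\cA_H$, each of Haar measure $O(N^{-1}\log N)$. So its measure is $O(\min(1,Hy^{-1/2}\log N))$.

Note that $Y\ll y^{1/2}\log N$ and $YH/N\ll\log N$. The Cauchy--Schwarz inequality on $\cB_H$ and Proposition \ref{prop:mean} now give
\[
 \int_{\cA_H}\frac{|\theta(u)|}{|u|}\,\dm u
 \ll\frac1N+\frac1N\biggl(\min\Bigl(1,\frac{H\log N}{y^{1/2}}\Bigr)\Bigl(1+\frac YH\Bigr)\log N\biggr)^{1/2}
 \ll\frac{\log^{3/2}N}N.
\]
Summing over $H$, we conclude from \eqref{eq:start} that $Z(1/2+iT)\ll N\log^{5/2}N$. By \eqref{eq:Z} and \eqref{eq:zeta}, it follows that $E(z,1/2+iT)\ll T^{1/3+\ve}$. The constant term is $O(N^{1/2})$, so \eqref{eq:goal} is proved.

It remains to treat $y<1/2$. Choose $\gamma\in SL_2(\bbZ)$ with $\Im\gamma z\geq1/2$. Its lower left entry is non-zero, so $\Im\gamma z\leq1/y$. Applying \eqref{eq:goal} at $\gamma z$, we obtain
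\[
 F(z,1/2+iT)=E(\gamma z,1/2+iT)+O(1)\ll y^{-1/2}+T^{1/3+\ve}.
\]
This completes the proof. \qed

\begin{remark}\label{rem:38}
The sets $\cB_H$ are not needed for \eqref{eq:HX}. Use \eqref{eq:small} with $X=N(2y)^{1/6}$, and for $H\geq(2y)^{1/6}$ apply Cauchy--Schwarz and Proposition \ref{prop:mean} on all of $\cA_H$. This gives $E(z,1/2+iT)\ll T^{1/3+\ve}y^{1/6}\leq T^{3/8+\ve}$ for $1/2\leq y\leq T^{1/4}$. Lemma \ref{lem:fourier} covers $y\geq T^{1/4}$.
\end{remark}

\section{Proof of Theorem \ref{thm:q}}\label{sec:thmq}

Let $\fa\sim1/m$ with $m\mid q$, and let $F_\fa$ be $E_\fa$ minus its constant term. Subtracting from each side of \eqref{eq:old} its mean over $0\leq x\leq1$, we see that \eqref{eq:old} also holds with $F_\fa$ and $F$ in place of $E_\fa$ and $E$. At $s=1/2+iT$, the modulus of the product over $p$ and the number of pairs $(d_1,d_2)$ are both at most $\prod_{p\mid q}2\ll q^\ve$. Theorem \ref{thm:1} therefore gives
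\begin{align*}
 F_\fa(z,1/2+iT)&\ll\frac{q^\ve}{(qm)^{1/2}}\max_{d_1\mid m,\ d_2\mid q/m}\Bigl(\frac{d_1}{d_2}\Bigr)^{1/2}\bigl((d_1d_2y)^{-1/2}+T^{1/3+\ve}\bigr)\\
 &\ll q^{-1/2+\ve}\bigl((my)^{-1/2}+T^{1/3+\ve}\bigr).
\end{align*}
The first assertion follows because $m\geq1$. If $\fa\sim\infty$ and $y\gg1/q$, then $my=qy\gg1$, which gives the second. \qed

\end{document}
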